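\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anderson localized states at arbitrary nonlinear coupling]{Stable Anderson localized states for the quasi-periodic nonlinear Schr\"odinger equation on $\Z^d$ at arbitrary nonlinear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
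\keywords{Anderson localization, discrete nonlinear Schr\"odinger equation, quasi-periodic potential, semi-algebraic sets, linear stability, almost periodic solutions}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation on $\Z^d$ with small hopping $\eps$ and any non-degenerate analytic quasi-periodic potential. Outside a set of frequencies and phases of measure $O(\eps^c)$, we construct large sets of linearly stable Anderson localized states for all values of the nonlinear coupling at once. The smallness condition on $\eps$ depends neither on the coupling nor on the positions of the excited sites. If these sites are sparse, their number may be infinite. This extends a theorem of Shi and Wang [arXiv:2405.17513] on trigonometric polynomials and couplings between $\eps$ and $\log^{-1}\frac1\eps$. The main new ingredient is a super-polynomial bound on double resonances, which makes the eigenfunctions in Bourgain's localization theorem semi-uniformly localized.
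\end{abstract}
\maketitle

\section{Introduction and Main Result}

Let $\alpha,\theta\in\T^d=\R^d/\Z^d$, and for $n\in\Z^d$ put
\[
n\alpha=(n_1\alpha_1,\dots,n_d\alpha_d),\qquad \mu_n=V(\theta+n\alpha).
\]
We study the equation
\begin{equation}\label{NLS}
iu_t+Hu+\delta|u|^{2p}u=0,\qquad H=H(\alpha,\theta)=\eps\Delta+\mu_n\delta_{n,n'},
\end{equation}
where $\Delta$ is the adjacency operator of $\Z^d$, $\eps>0$, $\delta\in\R$ and $p\in\N$. The function $V:\T^d\to\R$ is real analytic and \emph{non-degenerate}, that is, non-constant on every line parallel to a coordinate axis. Under this hypothesis Bourgain \cite{Bou07} proved Anderson localization for $H$, for small $\eps$ and most $(\alpha,\theta)$; see also \cite{BGS02,JLS20}.

For $\eps=0$ the sites decouple. Given distinct $\bn_1,\dots,\bn_b\in\Z^d$, one has the solutions
\[
u^{(0)}(t,n)=\sum_{\ell=1}^b a_\ell e^{i(\mu_{\bn_\ell}+\delta a_\ell^{2p})t}\delta_{\bn_\ell,n},\qquad a\in[1,2]^b .
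\]
Shi and Wang \cite[Theorem 1.1]{SW24} proved that most of them persist when $V$ is a trigonometric polynomial, each term of which depends on all $d$ variables, and
\[
\eps\le\delta\le\log^{-1}\tfrac1\eps\le\delta_0(V,d,b,\max_\ell|\bn_\ell|).
\]
They remove a set of $(\alpha,\theta)$ which depends on $\delta$ and has measure at most $\log^{-c}\frac1{\eps+\delta}$. We show that Bourgain's hypothesis on $V$ suffices, that no restriction on $\delta$ is needed, and that the solutions are linearly stable.

We write $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|$ for the supremum, $\ell^1$ and $\ell^2$ norms, and $e_\ell$ for the standard basis vectors. Put $\dd(n)=\min_\ell|n-\bn_\ell|$ and $\mathcal S_+=\{(e_\ell,\bn_\ell)\}_{\ell=1}^b$.

\begin{thm}\label{main}
Let $V$ be real analytic and non-degenerate. There are $c=c(V,d)>0$, an absolute constant $c_0>0$ and, for all small $\eps$, a set $\mathcal W=\mathcal W(V,\eps)\subset\T^{2d}$ with
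\[
\meas(\T^{2d}\setminus\mathcal W)\le\eps^c,
\]
such that the following holds. Given $(\alpha,\theta)$, call a site $n$ \emph{regular} if $(\alpha,\theta+n\alpha)\in\mathcal W$.

Let $\eps\le\eps_0(V,d,p,b)$, let $\bn_1,\dots,\bn_b$ be any distinct regular sites, and let $\delta\in\R\setminus\{0\}$ be arbitrary. Then there are a $C^1$ diffeomorphism $a\mapsto\omega(a)$ of $[1,2]^b$ onto its image, with
\begin{equation}\label{freq}
|\omega_\ell-\mu_{\bn_\ell}-\delta a_\ell^{2p}|\le 2d\eps+|\delta|\eps^{3/4},
\end{equation}
and a set $\mathcal R\subset[1,2]^b$ with $\meas([1,2]^b\setminus\mathcal R)\le\eps^{c_0}$, such that for $a\in\mathcal R$:
\begin{itemize}
\item[(1)] The components of $\omega=\omega(a)$ are rationally independent, and \eqref{NLS} has a solution $u(t,n)=\sum_{k\in\Z^b}\hat u(k,n)e^{ik\cdot\omega t}$ with
\begin{equation}\label{decay}
\hat u(e_\ell,\bn_\ell)=a_\ell,\qquad \sum_{(k,n)\notin\mathcal S_+}|\hat u(k,n)|e^{|k|_1+\dd(n)}\le\eps^{3/4}.
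\end{equation}
\item[(2)] The invariant torus $\mathcal T\subset\ell^2(\Z^d)$ filled by $u$ is linearly stable. Every $\ell^2$ solution $w$ of the equation linearized at $u$ satisfies $\|w(t)\|=O(1+|t|)$ and
\[
\sup_{t\in\R}\ \dist\big(w(t),T_{u(t)}\mathcal T\big)\le10\|w(0)\|.
\]
\end{itemize}
\end{thm}

\begin{rem}
Any $b$ prescribed sites are regular for all $(\alpha,\theta)$ outside a set of measure $b\eps^c$. So Theorem \ref{main} contains the theorem of \cite{SW24}. It also applies to $V=\sum_j\cos2\pi\theta_j$, for which the $\mu_n$ satisfy exact integer relations when $d\ge2$. By Chebyshev's inequality and the ergodic theorem, the regular sites have density at least $1-\eps^{c/2}$ for all $(\alpha,\theta)$ outside a set of measure $\eps^{c/2}$.
\end{rem}

Multiplying $u$ by $\eta$ amounts to multiplying $\delta$ by $\eta^{2p}$. The uniformity in $\delta$ thus gives states of every size for one fixed equation, and infinitely many of them can be superposed.

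\begin{thm}\label{ap}
Let $\eps\le\eps_0(V,d,p)$ and $\delta\neq0$. Let $(\bn_\ell)_{\ell\ge1}$ be a finite or infinite sequence of regular sites, and let $\eta_\ell\in(0,1]$ satisfy
\begin{equation}\label{sparse}
|\bn_\ell-\bn_j|\ge20p\Big(\ell^2+\log\frac1{\eps\eta_\ell}\Big)\qquad\text{for all }j\ne\ell .
\end{equation}
There are sets $\mathcal R_\ell\subset[1,2]$ of measure at least $1-\eps^{c_0}$, and a set $\mathcal R\subset\prod_\ell\mathcal R_\ell$ of probability at least $1-\eps^{c_0}$ for the product of the normalized Lebesgue measures on the $\mathcal R_\ell$, with the following property. For $a\in\mathcal R$ there are rationally independent $\omega_\ell$ and a solution $u(t,n)=U(\omega t,n)$ of \eqref{NLS}, where each $U(\cdot,n)$ is continuous on $\prod_\ell(\R/2\pi\Z)$ and
\begin{equation}\label{apdecay}
\Big|U(\varphi,n)-\sum_\ell\eta_\ell a_\ell e^{i\varphi_\ell}\delta_{\bn_\ell,n}\Big|\le\eps^{3/4}\sum_\ell\eta_\ell e^{-|n-\bn_\ell|}.
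\end{equation}
\end{thm}

\begin{rem}
By \eqref{sparse}, the right side of \eqref{apdecay} at $n=\bn_\ell$ is at most $2\eps^{3/4}\eta_\ell$. So every $\omega_\ell$ does occur in $u$. If $\sum\eta_\ell^2<\infty$, then $u$ is almost periodic with values in $\ell^2$. If $|\bn_1|$ is large and $|\bn_{\ell+1}|\ge2|\bn_\ell|$, one may take $\eta_\ell=e^{-|\bn_\ell|/(80p)}$, and then $u$ decays exponentially in $n$, uniformly in $t$.
\end{rem}

\begin{rem}
The measure bounds in Theorem \ref{main} are optimal up to the exponents. Let $|\delta|\le1$ and let $n'$ be an unexcited neighbor of $\bn_\ell$. The $(e_\ell,n')$ Fourier component of \eqref{NLS}, together with \eqref{freq} and \eqref{decay}, forces
\[
|\mu_{n'}-\mu_{\bn_\ell}-\delta a_\ell^{2p}|\ge\eps^{1/4}/3 .
\]
Letting $\delta\to0$ shows that $\mathcal W$ must omit a set of measure $\gtrsim\eps^{1/4}$. If each $\bn_\ell$ has such a neighbor with $\mu_{n'}-\mu_{\bn_\ell}\in\delta[1,4^p]$, then $\meas\mathcal R\le(1-c(p)\eps^{1/4})^b$. We do not find the best exponents, and we do not treat infinite sets of excited sites of positive density.
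\end{rem}

\subsection{Ideas of the proof}
The proof in \cite{SW24} rests on Diophantine estimates for the $\mu_n$. Two observations replace them here. First, the on-site nonlinearity is integrable. In the eigenbasis of $H$, the terms that disturb the torus have size $|\delta|\eps^{9/10}$, while the amplitudes move the frequencies by $|\delta|$. After division by $\delta$ the problem is therefore perturbative, uniformly in $\delta$. Second, by gauge invariance every small divisor contains $k\cdot\omega$ with $k\ne0$, so the amplitudes control all of them. The eigenvalues of $H/\delta$ may then be arbitrary.

This requires a bound on the eigenfunctions that involves no energy resolution, namely semi-uniform localization in the sense of \cite{DJLS96}. The usual elimination of the energy \cite{Bou05,Bou07} bounds the probability of a double resonance at distance $R$ by a small power of $R^{-1}$, which cannot be summed over the lattice. We obtain $O(e^{-\log^3R})$. To do so we move $(\alpha,\theta)$ in a direction that nearly freezes one of the two cubes, and apply Cartan's estimate to a resultant. Its degree is controlled by a version of Bourgain's geometric lemma for two phases at once. The multi-scale scheme is that of \cite{Bou07,JLS20}. We carry it out in full, since we need this version and a power-law bound on the removed frequencies.

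The nonlinear part is a KAM iteration for elliptic tori in the manner of \cite{Kuk87,Eli88,EK10}. That only finitely many normal frequencies matter at each step for short-range lattices is an observation of Yuan \cite{Yua02}, who also pointed out its relevance to operators with pure point spectrum \cite{Yua12}. For $d=1$, Geng, You and Zhao \cite{GYZ14} constructed small quasi-periodic solutions with analytic potentials by a KAM method. Theorem \ref{ap} uses the idea of gluing distant breathers, which Fontich, de la Llave and Sire \cite{FLS15} applied to tori with hyperbolic normal directions. Other related results concern the wave equation \cite{SW23}, the Maryland model \cite{LSZ25}, long-time localization \cite{CSW23}, and linear localization at a fixed Diophantine frequency \cite{CSZ26}.

\subsection{The nonlinear random Schr\"odinger equation}
For independent random potentials, localized quasi-periodic solutions were constructed by Bourgain and Wang \cite{BW08} for small $\eps$ and $\delta$, and by Liu and Wang \cite{LW24} for $d=1$, any disorder and small $\delta$. Almost periodic solutions of short-range models with random frequencies go back to \cite{FSW86,Pos90}. Those models have one free parameter per site, whereas $H$ has only $2d$ in all. Section \ref{nonlin} uses no parameter in the potential. It depends on $H$ only through the eigenfunction bounds \eqref{sule} and \eqref{peak} below.

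\subsection{Structure of the paper}
Section \ref{lin} proves these eigenfunction bounds. Section \ref{nonlin} proves Theorems \ref{main} and \ref{ap}. The Appendix collects the lemmas on analytic functions and semi-algebraic sets.

\section{Linear analysis}\label{lin}

Fix an integer $m\ge100$. In this section $\eps$ is small in terms of $V,d,m$. Our goal is the following.

\begin{thm}\label{linthm}
There is $\mathcal W\subset\T^{2d}$ with $\meas(\T^{2d}\setminus\mathcal W)\le\eps^{c}$, $c=c(V,d)>0$, such that for $(\alpha,\theta)\in\mathcal W$ the spectrum of $H$ is pure point and the following holds. Let $\{\phi_j\}$ be any real orthonormal eigenbasis. Let $x_j$ be a maximum point of $|\phi_j|$, and choose the sign so that $\phi_j(x_j)>0$. Then
\begin{equation}\label{sule}
|\phi_j(n)|\le e^{|x_j|-m|n-x_j|},\qquad \#\{j:|x_j|\le R\}\le C(d)R^d\quad(R\ge1),
\end{equation}
and for some $j$ one has $x_j=0$ and
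\begin{equation}\label{peak}
|\phi_j(n)-\delta_{0,n}|\le\eps^{9/10}e^{-m|n|}\qquad(n\in\Z^d).
\end{equation}
\end{thm}

\subsection{Green's functions}
Let $\Lambda_L(n)=\{x\in\Z^d:|x-n|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. For a cube $Q$, let $H_Q$ be the restriction of $H$ to $Q$ and $G_Q=(H_Q-E)^{-1}$. Put
\[
\|G_Q\|_\gamma=\max_{x\in Q}\sum_{x'\in Q}|G_Q(x,x')|e^{\gamma|x-x'|},
\]
with the value $\infty$ if $E$ is an eigenvalue. This norm is submultiplicative and dominates the operator norm $\|G_Q\|$. By the Neumann series, if $\|G_Q\|_\gamma\le M$ and the diagonal of $H_Q-E$ changes by at most $1/(2M)$, then the new norm is at most $2M$. We call this \emph{stability}. Also $\|G_Q\|_{m+1}\le2$ if $|E|>E_*:=\max|V|+1$, so only $|E|\le E_*$ needs attention.

If $Q$ has radius at least $L$ and $x\in Q$, let $Q_L(x)\subset Q$ be the cube of radius $L$ whose center is nearest to $x$ in each coordinate. It contains $x$, and $\dist(x,Q\setminus Q_L(x))>L$.

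\begin{lem}\label{pave}
Let $m\le\gamma<\gamma+\varsigma\le m+1$ and $Y\subset Q$. Suppose that for each $x\in Q\setminus Y$ there is $L\ge0$ with $\|G_{Q_L(x)}\|_{\gamma+\varsigma}\le\min\{M,\eps^{-1/2}e^{\varsigma L}\}$. Then:
\begin{itemize}
\item[(1)] if $Y=\emptyset$, then $\|G_Q\|_\gamma\le2M$;
\item[(2)] $H_Q$ has at most $\#Y$ eigenvalues within $(3M\sqrt{\#Q})^{-1}$ of $E$, counted with multiplicity;
\item[(3)] $\|G_Q\|_\gamma\le\#Q\cdot\max\{2M,\ e^{\gamma\diam Y}\|G_Q\|\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w$ be a $1$-Lipschitz function on $Q$ and $f=(H_Q-E)\psi$. For $x\notin Y$, solving this equation on $Q_L(x)$ gives
\[
e^{\gamma w(x)}|\psi(x)|\le M\,|e^{\gamma w}f|+2d\eps e^{m+1-\varsigma L}\|G_{Q_L(x)}\|_{\gamma+\varsigma}\,|e^{\gamma w}\psi| .
\]
The last coefficient is at most $1/2$. Hence
\begin{equation}\label{maxp}
|e^{\gamma w}\psi|\le\max\big\{2M|e^{\gamma w}f|,\ \max_Ye^{\gamma w}|\psi|\big\}.
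\end{equation}
For (1), this gives invertibility; then take $w=-|\cdot-x|$ and $f=e^{-\gamma w}\operatorname{sign}G_Q(x,\cdot)$. If (2) failed, a nonzero combination $\psi$ of the eigenvectors in question would vanish on $Y$ and have $|f|\le|\psi|/(3M)$. This contradicts \eqref{maxp} with $w=0$. For (3), put $g(x,x')=|G_Q(x,x')|e^{\gamma|x-x'|}$. Taking $\psi=G_Q(\cdot,x')$ and $w=|\cdot-x'|$ gives $g(x,x')\le\max\{2M,\max_{y\in Y}g(y,x')\}$. Since $g$ is symmetric, we can apply this again in the second variable.
\end{proof}

\subsection{The scales and LDE}
A subset of $\T^d$ or $[0,1]^d$ is \emph{$\eta$-thin} if it meets each line parallel to a coordinate axis in a set of one-dimensional measure at most $\eta$.

Let $r=2d+1$. Integers $20d\le A_1\le\dots\le A_{r+1}=:A$ depending only on $d$ will be chosen in the proof of Lemma \ref{geom}. In this section the exponent in $T^C$ depends only on $d$ and the $A_i$. After these we fix $K=K(d)$, large compared with all such exponents. With $c_V$ from Lemma \ref{anal}(1), put
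\[
c_1=\frac{c_V}{160d},\quad\beta=\frac{c_V}{4K},\quad\chi=(4A)^{-r-2},\quad T_0=\big\lfloor\eps^{-c_1\beta^{r+2}/K}\big\rfloor,\quad T_*=\lceil T_0^{\chi}\rceil .
\]
To an integer $T\ge T_*$ we attach $\varsigma=\varsigma_T=T^{-\chi}$, the radii $N_i=T^{A_i}$, and numbers $L_i,s_i$ for $0\le i\le r+2$:
\begin{align*}
\text{small scales, }T\le T_0:&\qquad L_i=0,\quad s_i=c_1\beta^i\log\tfrac1\eps;\\
\text{large scales, }T>T_0:&\qquad L_0=T,\quad L_{i+1}=\lfloor L_i^{1/(3A)}\rfloor,\quad s_i=2\sqrt{L_i}.
\end{align*}
At large scales $L_{i+1}\ge L_i^{1/(4A)}$, so $L_{r+1}\ge T^{4A\chi}$ and $L_{r+2}\ge T^\chi$. In both cases, for $0\le i\le r+1$,
\begin{equation}\label{scales}
L_i,s_i\le T,\qquad s_i\ge Ks_{i+1},\qquad e^{s_{r+2}}\ge T^K,\qquad e^{s_i}\le\eps^{-1/2}e^{\varsigma L_i}.
\end{equation}

\begin{defn}[LDE]
Let $\mathcal A_T$ be the set of $\alpha$ satisfying the following large deviation estimate: for every $E$ and $0\le i\le r+1$,
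\[
\{\theta:\ \|G_{\Lambda_{L_i}}\|_{m+3\varsigma}>e^{s_i/2}\}\quad\text{is $e^{-Ks_{i+1}}$-thin.}
\]
A cube $Q$ of radius $L_i$ is \emph{$i$-good} if $\|G_Q\|_{m+3\varsigma}\le e^{s_i}$.
\end{defn}

The set $\mathcal A_T$ is closed, by Fatou's lemma. For $T\le T_0$ the displayed set is $\{|V-E|<e^{-s_i/2}\}$, so $\mathcal A_T=\T^d$ by Lemma \ref{anal}(1).

\subsection{The geometric lemma for two phases}
The next lemma is a variant of the Claim in \cite[p.~694]{Bou07} and of \cite[Theorem 2.7]{JLS20}. Its point is that one annulus serves both phases.

\begin{lem}\label{geom}
For $T\ge T_*$ there is a set $\mathcal B_T$ of measure at most $T^{-2}$ with the following property. Let $\alpha\in\mathcal A_T\setminus\mathcal B_T$, $\theta,\theta'\in\T^d$ and $|E|\le E_*$. Then there is $1\le i\le r+1$ such that $\Lambda_{L_i}(n)$ is $i$-good, for both $\theta$ and $\theta'$, whenever
\begin{equation}\label{ann}
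N_i^{1/(5d)}\le|n|\le2N_i .
\end{equation}
\end{lem}

\begin{proof}
Rescaling $E$, we regard $t=(\theta,\theta',E)$ as a point of $[0,1]^r$. We shall show that each annulus containing a bad cube lowers the effective dimension of the set of possible $t$ by one.

Truncating the Fourier and Taylor series gives a polynomial $\tilde V$ of degree at most $T^3$ with $|V-\tilde V|\le e^{-2T}$ on $[-T-2,T+2]^d$. Let $\tilde G$ be the Green's function of $\Lambda_{L_i}$ with $\tilde V$ in place of $V$. Let $S_i$ be the set of $(\alpha,t,y)\in[0,1]^{d+r+d}$ such that, for one of the phases $\theta+y$, $\theta'+y$, either $\tilde G$ does not exist or
\[
\max_{x,x'}|\tilde G(x,x')|e^{(m+3\varsigma)|x-x'|}>e^{3s_i/4}.
\]
By Cramer's rule, $S_i$ is semi-algebraic of degree at most $T^C$. Write $\{n\alpha\}$ for the vector of fractional parts. Stability and \eqref{scales} give two facts.
\begin{itemize}
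\item[(a)] If $(\alpha,t,\{n\alpha\})\notin S_i$, then $\Lambda_{L_i}(n)$ is $i$-good for both phases.
\item[(b)] If $\alpha\in\mathcal A_T$ and $t$ ranges over a set of diameter at most $e^{-s_i}$, then the union of the fibers $S_i(\alpha,t)$ is $2e^{-Ks_{i+1}}$-thin.
\end{itemize}
Let $\Gamma_0=[0,1]^{d+r}$. Let $\Gamma_i$ be the set of $(\alpha,t)\in\Gamma_{i-1}$ such that $(\alpha,t,\{n\alpha\})\in S_i$ for some $n$ satisfying \eqref{ann}. It is semi-algebraic of degree at most $T^C$, with $C$ depending only on $d,A_1,\dots,A_i$.

\smallskip
\emph{Claim.} Let $1\le i\le r+1$. For $\alpha\in\mathcal A_T$ outside a set of measure $iT^{-3}$, each projection of the fiber $\Gamma_i(\alpha)$ onto $r+1-i$ coordinates has measure at most $e^{-2s_{i+1}}$.
\smallskip

Here the one-point space $[0,1]^0$ has measure $1$. So the case $i=r+1$ says that $\Gamma_{r+1}(\alpha)$ is empty, and with (a) this proves the lemma.

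We prove the Claim by induction. Fix a set $I$ of $r+1-i$ coordinates, with projection $\Pi_I$, and an $\alpha\in\mathcal A_T$ not yet removed. If $i\ge2$, the induction hypothesis and Chebyshev's inequality show the following. For $\sigma\in[0,1]^I$ outside a set of measure $re^{-s_i}$, all one-dimensional coordinate projections of $\Gamma_{i-1}(\alpha)\cap\Pi_I^{-1}(\sigma)$ have measure at most $e^{-s_i}$. Each has at most $T^C$ components. Hence $\Gamma_{i-1}(\alpha)\cap\Pi_I^{-1}(\sigma)$ is covered by $T^C$ sets of diameter $e^{-s_i}$. For $i=1$ this set is a point, so the same is true. Put
\[
Z(\alpha,y)=\Pi_I\{t\in\Gamma_{i-1}(\alpha):(\alpha,t,y)\in S_i\}.
\]
By (b) and Fubini's theorem, along each line parallel to an axis,
\[
\int\meas Z(\alpha,y)\,dy\le re^{-s_i}+T^Ce^{-Ks_{i+1}}\le T^{C+1}e^{-Ks_{i+1}}.
\]
Let $S$ be the set of all $(\alpha,y)\in[0,1]^{2d}$ for which $Z(\alpha,y)$ contains a cube of side $e^{-3s_{i+1}}$. For $I=\emptyset$ this means $Z(\alpha,y)\neq\emptyset$. For our $\alpha$, the fiber $S(\alpha)$ is $T^Ce^{-(K-3r)s_{i+1}}$-thin, hence $T^{-K}$-thin.

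By Lemma \ref{sa}(1), $S$ has degree at most $D=T^{C'}$, where $C'\ge4$ depends only on $d,A_1,\dots,A_{i-1}$. Choose $A_i\ge5dC_dC'$, with $C_d$ from Lemma \ref{steep}. As $K$ is large, that lemma applies with $N=2N_i$ and $\eta=T^{-K}$. So after removing a set of $\alpha$ of measure $T^{-4}$ for each $I$, no $Z(\alpha,\{n\alpha\})$ with $n$ in \eqref{ann} contains such a cube. The union of these sets is $\Pi_I\Gamma_i(\alpha)$. By Lemma \ref{sa}(2), its measure is at most $T^Ce^{-3s_{i+1}}\le e^{-2s_{i+1}}$.
\end{proof}

Suppose that the conclusion of Lemma \ref{geom} holds for the phase $\theta+x\alpha$ and the index $i$. Let $N=N_i$, and let $Q$ be any cube of radius $N$ containing $x$. Then Lemma \ref{pave} applies to $H(\alpha,\theta)$ with $Y=Q\cap\Lambda_{2N^{1/(5d)}}(x)$, $L=L_i$, $M=e^{s_i}$ and $\gamma=m+2\varsigma$. Since $N\ge T^{20}$, we obtain:
\begin{gather}
H_Q\text{ has at most }N^{1/4}\text{ eigenvalues within }e^{-2s_1}\text{ of }E;\label{few}\\
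\text{if it has none within }e^{-N^{3/4}}\text{ of $E$, then }\|G_Q\|_{m+2\varsigma}\le e^{2N^{3/4}}\le e^{\varsigma N}.\label{nonres}
\end{gather}

\subsection{Single and double resonances}
Fix $T\ge T_*$ and $N\in\{N_1,\dots,N_{r+1}\}$. Two symmetric matrices are \emph{$N$-resonant} if, for some $|E|\le E_*$, each has at most $N^{1/4}$ eigenvalues within $e^{-2s_1}$ of $E$ and at least one within $e^{-N^{3/4}}$ of $E$.

\begin{lem}\label{res}
\begin{itemize}
\item[(1)] Let $\alpha\in\mathcal A_T$ and $E'\in\R$. The set of $\theta$ for which $H_{\Lambda_N}$ and the $1\times1$ matrix $E'$ are $N$-resonant is $e^{-T^3}$-thin.
\item[(2)] Let $|n|\ge e^{2s_0}$. The set of $(\alpha,\theta)\in\mathcal A_T\times\T^d$ for which $H_{\Lambda_N}$ and $H_{\Lambda_N(n)}$ are $N$-resonant has measure at most $e^{-T^3}$.
\end{itemize}
\end{lem}

\begin{proof}
By the LDE with $i=0$ and Lemma \ref{pave}(1), for $\alpha\in\mathcal A_T$ and any $E$,
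\begin{equation}\label{weg}
\{\theta:\ \dist(E,\operatorname{spec}H_{\Lambda_N})<e^{-s_0}\}\quad\text{is $T^Ce^{-Ks_1}$-thin.}
\end{equation}
In case (1) let $j$ be arbitrary and $\upsilon=0$. In case (2) choose $j$ with $|n_j|=|n|$, and let $\upsilon=1/n_j$. Consider a path
\[
(\alpha(x),\theta(x))=(\alpha-\upsilon xe_j,\ \theta+xe_j),\qquad x\in[0,1],
\]
and let $H_1(x),H_2(x)$ be the two matrices along it. Let $\Sigma$ be the set of $x$ such that $\alpha(x)\in\mathcal A_T$ and the two are $N$-resonant. It suffices to show that $\meas\Sigma\le e^{-T^3}$ for every path. Indeed, this is (1), and (2) follows by integrating over the starting point.

Put $h=e^{-3s_1}$ and cover $[0,1]\times[-E_*,E_*]$ by $Ch^{-2}$ squares of side $h$. Consider a square containing a point $(x_0,E_0)$, where $x_0\in\Sigma$ and the resonance occurs at $E_0$. Some circle centered at $E_0$, of radius between $e^{-2s_1}/4$ and $e^{-2s_1}/2$, has distance at least $e^{-2s_1}/N$ from the spectra of $H_1(x_0)$ and $H_2(x_0)$. For complex $x$ with $|x-x_0|<12h$, the matrices move by $O(h)\ll e^{-2s_1}/N$, so no eigenvalue crosses the circle. Therefore the resultant
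\[
f(x)=\prod(\lambda_1-\lambda_2),
\]
taken over the eigenvalues $\lambda_1$ of $H_1(x)$ and $\lambda_2$ of $H_2(x)$ inside the circle, is holomorphic for these $x$. It has at most $\sqrt N$ factors, each of modulus at most $1$. If a resonance occurs at a point $(x,E)$ of the square, then $|f(x)|\le2e^{-N^{3/4}}$.

We next find a point where $f$ is not too small. In case (2), $\theta(x)+n\alpha(x)$ does not depend on $x$. So in both cases, for $x\in[x_0,x_0+h]$,
\[
\|H_1(x)-H_{\Lambda_N}(\alpha(x_0),\theta(x))\|+\|H_2(x)-H_2(x_0)\|\le CN|\upsilon|\le e^{-s_0}/2 .
\]
Apply \eqref{weg} at the frequency $\alpha(x_0)$ to each eigenvalue of $H_2(x_0)$. Since $T^Ce^{-Ks_1}<h$, there is $x_1\in[x_0,x_0+h]$ at which the spectra of $H_1$ and $H_2$ are at least $e^{-s_0}/2$ apart. Thus $|f(x_1)|\ge e^{-2T\sqrt N}$.

By Cartan's estimate, Lemma \ref{anal}(2), the square contributes at most $Ch\exp(-cN^{1/4}/T)$ to $\meas\Sigma$. Summing over the squares gives $\meas\Sigma\le C\exp(3T-cT^4)\le e^{-T^3}$.
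\end{proof}

\subsection{Large deviation theorem}
Let $\mathcal A=\T^d\setminus\bigcup_{T\ge T_*}\mathcal B_T$. Its complement has measure at most $2/T_*\le\eps^c$.

\begin{thm}[LDT]\label{ldt}
We have $\mathcal A\subset\mathcal A_T$ for all $T\ge T_*$.
\end{thm}

\begin{proof}
We first show that if $\alpha\in\mathcal A_T\setminus\mathcal B_T$ and $T^{3A}\le L\le T^{4A}$, then for every $E$
\begin{equation}\label{step}
\{\theta:\ \|G_{\Lambda_L}\|_{m+\varsigma_T}>e^{\sqrt L}\}\quad\text{is $e^{-T}$-thin.}
\end{equation}
We may assume $|E|\le E_*$. Let $Q=\Lambda_L$. Discard the $\theta$ for which $E$ is $N_i$-resonant with $H_{Q'}$, for some $i$ and some cube $Q'\subset Q$ of radius $N_i$. By Lemma \ref{res}(1) they form an $e^{-T}$-thin set. For any other $\theta$ and any $x\in Q$, Lemma \ref{geom}, \eqref{few} and \eqref{nonres} give an $N\le T^A$ with $\|G_{Q_N(x)}\|_{m+2\varsigma}\le e^{\varsigma N}$. Lemma \ref{pave}(1) then gives $\|G_Q\|_{m+\varsigma}\le2e^{T^A}\le e^{\sqrt L}$.

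Now let $\alpha\in\mathcal A$ and use induction on $T$. The case $T\le T_0$ is known. Let $T>T_0$ and $0\le i\le r+1$. The integer $T'=L_{i+1}$ lies in $[T_*,T^{1/3}]$, so \eqref{step} holds at the scale $T'$ with $L=L_i$. Since $3\varsigma_T\le\varsigma_{T'}$ and $T'\ge Ks_{i+1}$, this is the LDE at the scale $T$.
\end{proof}

\subsection{Proof of Theorem \ref{linthm}}
Let $R_0=\lceil\eps^{-2c_1}\rceil$. To each $n$ with $|n|\ge R_0$ attach the scale $T=\max\{T_0,\lceil\log|n|\rceil\}$. Then $|n|\ge e^{2s_0}$ and $\log|n|\le N_i\le|n|^{1/2}$. Let $\mathcal D_n$ be the union over $N=N_1,\dots,N_{r+1}$ of the sets in Lemma \ref{res}(2), so that
\[
\meas\mathcal D_n\le(r+1)e^{-\log^3|n|}.
\]
Put $R(x)=\max\{R_0,|x|/m\}$. Define $\mathcal W$ as the set of $(\alpha,\theta)\in\mathcal A\times\T^d$ such that
\begin{gather}
(\alpha,\theta+x\alpha)\notin\mathcal D_n\quad\text{whenever }|n|\ge R(x),\label{W1}\\
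|\mu_n-\mu_{n'}|\ge\eps^{1/20}\quad\text{for distinct }n,n'\in\Lambda_{2mR_0}.\label{W2}
\end{gather}
Condition \eqref{W1} removes measure at most $\sum_{|n|\ge R_0}(2m|n|+1)^d\meas\mathcal D_n\le\eps$. For a pair in \eqref{W2}, fix $\theta+n'\alpha$ and vary one $\alpha_j$ with $n_j\ne n_j'$. Lemma \ref{anal}(1) shows that \eqref{W2} removes at most $CR_0^{2d}\eps^{c_V/20}\le C\eps^{c_V/40}$. This proves the measure bound.

Let $(\alpha,\theta)\in\mathcal W$, and let $\psi$ be a polynomially bounded solution of $H\psi=E\psi$ with $|E|\le E_*$. Call a site $y$ \emph{contracting} if, for some integer $\rho\ge1$,
\begin{equation}\label{contr}
|\psi(y)|\le e^{-m\rho}\max_{\Lambda_\rho(y)}|\psi| .
\end{equation}
Let $|n-x|\ge R(x)$. Apply Lemma \ref{geom} to the phases $\theta+x\alpha$ and $\theta+n\alpha$, at the scale attached to $n-x$. This gives one $N$ for which \eqref{few} holds for both $\Lambda_N(x)$ and $\Lambda_N(n)$. By \eqref{W1}, the bound \eqref{nonres} holds for one of these cubes. Solving the equation on that cube, we find that
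\begin{equation}\label{dich}
\text{$x$ or $n$ is contracting, with }\rho=N+1\in\big(\log|n-x|,\ |n-x|\big).
\end{equation}
If all $n$ with $|n-x|\ge R$ are contracting, we can iterate \eqref{contr} until the chain of sites enters $\{|n'-x|<R\}$. An infinite chain forces $\psi(n)=0$, by the polynomial bound. Hence
\begin{equation}\label{chain}
|\psi(n)|\le e^{-m(|n-x|-R)}\max_{|n'-x|<R}|\psi(n')|\qquad(n\in\Z^d).
\end{equation}

If $\psi(x)\ne0$, then \eqref{contr} fails at $y=x$ for all large $\rho$. By \eqref{dich} and \eqref{chain}, $\psi$ decays exponentially. Spectrally almost every $E$ admits a nonzero polynomially bounded solution \cite[Section 7]{Kir08}. So the spectrum is pure point.

Now take $\psi=\phi_j$ and $x=x_j$. This site is not contracting, so \eqref{chain} holds with $R=R(x)$. If $|x|\ge mR_0$, this is the first bound in \eqref{sule}. Suppose that $|x|<mR_0$. The equation at $x$ gives $|E-\mu_x|\le2d\eps$. By \eqref{W2}, each $n$ with $0<|n-x|<R_0$ satisfies \eqref{contr} with $\rho=1$ and an extra factor $C\eps^{19/20}$. By the bound on $\rho$ in \eqref{dich}, a chain can reach $x$ only through such a step. Using $\|\phi_j\|=1$ at $n=x$, we get
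\begin{equation}\label{near}
|\phi_j(n)-\delta_{x_j,n}|\le C\eps^{19/20}e^{-m|n-x_j|}\qquad\text{if }|x_j|<mR_0 .
\end{equation}
So the first bound in \eqref{sule} always holds. It shows that for $R$ large in terms of $d$, each $\phi_j$ with $|x_j|\le R$ has at least half of its mass in $\Lambda_{2R}$. There are at most $2\#\Lambda_{2R}$ such $j$, which is the second bound. Finally, \eqref{sule} and \eqref{near} give $\sum_{x_j\ne0}\phi_j(0)^2<1$. Hence some $x_j$ equals $0$, and \eqref{near} gives \eqref{peak}. \qed

\section{Nonlinear Analysis}\label{nonlin}

Let $M$ be a large absolute integer, and let $\mathcal W$ be given by Theorem \ref{linthm} with $m=14M$. For $\nu\ge0$ put
\[
\kappa_\nu=\eps^{\frac45(\frac32)^\nu},\quad B_\nu=\kappa_\nu^{-1/M},\quad N_\nu=\log B_\nu,\quad s_\nu=2+(\tfrac23)^\nu,\quad h_\nu=B_\nu^{-20}.
\]
(The scales of Section \ref{lin} are no longer needed.) We often drop the index $\nu$ and write $+$ for $\nu+1$. In this section the exponent in $B^C$ is absolute and independent of $M$. Factors of the form $N^{C(d,p)}$ are at most $B$ when $\eps$ is small. Only finitely many exponents occur, and $M$ is fixed so that each satisfies
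\begin{equation}\label{Mchoice}
B^C\le\kappa^{-1/100}.
\end{equation}

\subsection{The Hamiltonian and its truncations}
Let $u\cdot v=\sum_nu_nv_n$ and
\[
\mathcal E_\delta(u,v)=\delta^{-1}Hu\cdot v+\mathcal G(u,v),\qquad\mathcal G(u,v)=\frac1{p+1}\sum_n(u_nv_n)^{p+1}.
\]
In the time variable $\delta t$, equation \eqref{NLS} is the system $\dot u=i\partial_v\mathcal E_\delta$, $\dot v=-i\partial_u\mathcal E_\delta$ on the real subspace $v=\bar u$. No estimate below involves the size of $\delta^{-1}H$.

Fix an eigenbasis $\{\phi_j\}$ and points $x_j$ as in Theorem \ref{linthm}. By translation, \eqref{sule} and \eqref{peak} hold with any regular site as the origin. Consider distinct regular sites $\bn_1,\dots,\bn_b$, with sizes $\eta_\ell\in(0,1]$, and put $\tau_\ell=\eta_\ell^{2p}$. Let $\psi_\ell$ be the basis vector given by \eqref{peak} at $\bn_\ell$. Its eigenvalue $E_\ell$ satisfies $|E_\ell-\mu_{\bn_\ell}|\le2d\eps$. Let $X_N$ be the complex span of the $\phi_j$ with $\dd(x_j)\le N$. Let $Z_N$ and $Z_\infty$ be the orthogonal complements of $\psi_1,\dots,\psi_b$ in $X_N$ and in $\ell^2$.

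\begin{lem}\label{XN}
Let $N$ be large in terms of $d$, let $b\le N$, and put $Y=\{n:\dd(n)\le5N/6\}$. Then $\dim X_N\le N^{d+2}$, and
\begin{alignat}{2}
\textstyle\sum_ne^{\dd(n)}|v_n|&\le e^{3N}\|v\|&\qquad&\text{for }v\in X_N,\label{Xa}\\
\|1_{Y^c}v\|&\le e^{-2MN}\|v\|&&\text{for }v\in X_{2N/3},\label{Xb}\\
\|1_{Y}v\|&\le e^{-2MN}\|v\|&&\text{for }v\in X_N^\perp.\label{Xc}
\end{alignat}
\end{lem}

\begin{proof}
By \eqref{sule}, $|\phi_j(n)|\le\exp(\dd(x_j)-m|\dd(n)-\dd(x_j)|)$. There are at most $CbR^d$ indices with $\dd(x_j)\le R$, and at most $CbR^d$ sites with $\dd(n)\le R$. Summing $|\phi_j(n)|$ over the pairs $(j,n)$ relevant to \eqref{Xb} or \eqref{Xc} gives at most $N^{C(d)}e^{N-mN/6}\le e^{-mN/7}$. In \eqref{Xa}, the sites with $\dd(n)\le2N$ contribute at most $N^{C(d)}e^{2N}\|v\|$, and the others at most $\|v\|$.
\end{proof}

We use angles $\varphi\in\C^b/2\pi\Z^b$, actions $y\in\C^b$ and normal variables $\zeta=(z,\bar z)\in Z_N^2$, on the domains
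\[
D(s,\rho)=\{|\operatorname{Im}\varphi|<s,\ |y|<\rho^2,\ \|z\|<\rho,\ \|\bar z\|<\rho\}.
\]
A point is \emph{real} if $\varphi,y$ are real and $\bar z$ is the conjugate of $z$. The Poisson bracket is
\[
\{f,g\}=f_\varphi\cdot g_y-f_y\cdot g_\varphi+i(f_z\cdot g_{\bar z}-f_{\bar z}\cdot g_z).
\]
The gauge group acts by $(\varphi_\ell,z,\bar z)\mapsto(\varphi_\ell+t,e^{it}z,e^{-it}\bar z)$ and by $(u,v)\mapsto(e^{it}u,e^{-it}v)$.

Give $\zeta$ degree $1$ and $y$ degree $2$. The \emph{jet} $P^T$ of a function $P$ is the sum of its Taylor terms of the five types $1,\zeta,y,\zeta^2,y\zeta$, with coefficients depending on $\varphi$. The rest $P^R=P-P^T$ has degree at least $3$. Norms of functions are suprema over their domains. By Cauchy's estimate, $|P^T|\le5|P|$.

\subsection{The induction hypothesis}
The parameter $\xi\in[1,2]^b$ represents the amplitudes. For $\mathcal O\subset[1,2]^b$, let $\mathcal O^h$ be its complex $h$-neighborhood in the supremum norm.

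\begin{defn}
Suppose that $b\le\sqrt{N}$ and that $\tau_\ell\ge B^{-1/2}$ for all $\ell$. A \emph{normal form of order $\nu$} on a compact set $\mathcal O\subset[1,2]^b$ is a holomorphic map
\[
\Phi:D(s,1/B)\times\mathcal O^{h}\to X_N^2
\]
which is symplectic for each $\xi$, preserves real points for real $\xi$, commutes with the gauge group, and has the following properties.
\begin{itemize}
\item[\bf(Hi)] $\|\Phi\|\le(100+\nu)b$, and $U=\Phi|_{y=0,\zeta=0}$ takes values in $X_{2N/3}^2$.
\item[\bf(Hii)] Up to an additive function of $\xi$,
\[
\mathcal E_\delta\circ\Phi=\mathcal L+P,\qquad\mathcal L=\lambda(\xi)\cdot y+\Omega(\xi)z\cdot\bar z,\qquad|P|\le B,\qquad|P^T|\le\kappa .
\]
For real $\xi$, the vector $\lambda$ is real and the operator $\Omega$ is Hermitian.
\item[\bf(Hiii)] $\lambda_\ell=\delta^{-1}E_\ell+\tau_\ell(\xi_\ell^{2p}+\lambda'_\ell)$ and $\Omega=\delta^{-1}H|_{Z_N}+\Omega'$, with $|\lambda'|,\|\Omega'\|\le1-B^{-1}$. If $\xi,\tilde\xi\in\mathcal O$ differ only in the $\ell$-th coordinate, then
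\[
|\lambda'(\xi)-\lambda'(\tilde\xi)|_1+\tau_\ell^{-1}\|\Omega'(\xi)-\Omega'(\tilde\xi)\|\le(\tfrac12-B^{-1})|\xi-\tilde\xi| .
\]
\end{itemize}
\end{defn}

We extend $\Phi$ by the identity, and $\Omega'$ by zero, to normal variables in $X_N^\perp$.

\subsubsection{The initial step}\label{init}
Let all $\eta_\ell=1$, and let $\eps$ be small in terms of $b$ as well. On $\mathcal O_0=[1,2]^b$ put
\[
\Phi_0=\Big(\sum_\ell q^+_\ell\psi_\ell+z,\ \sum_\ell q^-_\ell\psi_\ell+\bar z\Big),\qquad q_\ell^\pm=\sqrt{\xi_\ell^2+y_\ell}\,e^{\pm i\varphi_\ell}.
\]
This map is symplectic and satisfies (Hi). By \eqref{peak}, $\psi_\ell$ is within $C\eps^{9/10}$ of the unit vector at $\bn_\ell$. Since $z,\bar z\perp\psi_\ell$, we also have $|\zeta(\bn_\ell)|\le C\eps^{9/10}$. Therefore
\[
\mathcal G\circ\Phi_0=\frac1{p+1}\sum_\ell(\xi_\ell^2+y_\ell)^{p+1}+\mathcal G(1_{\{\dd>0\}}\zeta)+O(\eps^{9/10}).
\]
Up to a constant, the jet of the first two terms is $\sum\xi_\ell^{2p}y_\ell$. The quadratic part of $\mathcal E_\delta$ becomes exactly $\delta^{-1}\big(\sum E_\ell(\xi_\ell^2+y_\ell)+Hz\cdot\bar z\big)$. So $\Phi_0$ is a normal form of order $0$, with $\lambda'=0$ and $\Omega'=0$, for every $\delta\ne0$.

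\subsubsection{The Inductive Theorem}

\begin{thm}\label{ind}
Let $\eps\le\eps_0(V,d,p)$, and let $\Phi$ be a normal form of order $\nu$ on $\mathcal O$. Then there is a normal form $\Phi_+$ of order $\nu+1$ on a compact set $\mathcal O_+\subset\mathcal O$ with $\meas(\mathcal O\setminus\mathcal O_+)\le B^{-2}$. It is defined and satisfies {\rm(Hi)} on the larger domain $D(s_+,1/(2B))\times\mathcal O_+^{h_+}$, where
\begin{gather}
|P_+|\le2B,\qquad|P_+^T|\le\kappa^{7/4},\label{room}\\
\|\Phi_+-\Phi\|+|\lambda_+'-\lambda'|+\|\Omega_+'-\Omega'\|+\big|(P_+-P)|_{\zeta=0}\big|\le B^C\kappa.\label{incr}
\end{gather}
These bounds remain true when the normal variables range over $Z_\infty$.
\end{thm}

\subsection{Proof of the Inductive Theorem}
\

\noindent{\bf Step 1. Small divisors.}
For $\xi\in\mathcal O$ let $\Omega_1\le\Omega_2\le\cdots$ be the eigenvalues of $\Omega(\xi)$. Let $\mathcal O_+$ be the set of $\xi\in\mathcal O$ such that
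\begin{equation}\label{mel}
|k\cdot\lambda+\sigma\Omega_j+\sigma'\Omega_{j'}|\ge B^{-5}\qquad\text{for all }0<|k|_1\le N^3,\ \ \sigma,\sigma'\in\{0,\pm1\},\ \ j,j'.
\end{equation}
As $b\le\sqrt N$ and $\dim Z_N\le N^{d+2}$, there are at most $B$ conditions. Fix one, and choose $\ell$ maximizing $|k_\ell|\tau_\ell$. Let $\xi,\tilde\xi\in\mathcal O$ differ only in this coordinate. By (Hiii) and the min-max principle, the values of the divisor at these points differ by at least
\[
|k_\ell|\tau_\ell\big(2|\xi-\tilde\xi|-|\lambda'(\xi)-\lambda'(\tilde\xi)|_1\big)-2\|\Omega'(\xi)-\Omega'(\tilde\xi)\|\ge\tau_\ell|\xi-\tilde\xi| .
\]
So each condition removes measure at most $2B^{-5}/\tau_\ell$, and $\meas(\mathcal O\setminus\mathcal O_+)\le B^{-2}$.

The operator $\{\cdot,\mathcal L\}$ preserves the type and the Fourier mode $k$ of a jet. For $\xi\in\mathcal O_+$ it is diagonal in an orthonormal eigenbasis of $\Omega$, and its eigenvalues are $i$ times the divisors in \eqref{mel}. So for $0<|k|_1\le N^3$ its inverse has norm at most $B^5$, for the Hilbert--Schmidt norm of the coefficients. When $\xi$ moves by $h_+$, the operator moves by $O(N^3h_+/h)=O(N^3B^{-10})$, by (Hiii) and Cauchy's estimate. Hence the inverse is holomorphic and bounded by $2B^5$ on $\mathcal O_+^{h_+}$. The coefficient norm and the supremum norm in $(y,\zeta)$ differ by a factor of at most $B^C$.

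\medskip
\noindent{\bf Step 2. The change of variables.}
Let $\Pi$ be the truncation to Fourier modes $|k|_1\le N^3$, and let $[\cdot]$ be the average in $\varphi$. We seek a jet $F=\Pi F$ with $[F]=0$ such that
\begin{equation}\label{hom}
\{\mathcal L,F\}+\Pi S=[S],\qquad\text{where }S=P^T+\{P^R,F\}^T.
\end{equation}
The bracket of terms of degrees $j$ and $j'$ has degree $j+j'-2$. So the part of $S$ of degree $j$ involves only parts of $F$ of lower degree. By Step 1, we can solve \eqref{hom} uniquely in degrees $0,1,2,3$ in turn. By uniqueness, $F$ is real and gauge invariant.

Each use of Cauchy's estimate in this step lowers the width $s$ by $1/N$ and the radius by $1/(100B)$, and costs a factor $B^C$. We use it fewer than $30$ times, and $s-s_+=N_0/(3N)>30/N$. So all the following bounds hold on $D(s_+,1/(2B))$. The four stages give
\[
|F|+|S|\le B^C\kappa .
\]
Moreover $|(1-\Pi)S|\le\sum_{|k|_1>N^3}e^{-|k|_1/N}\le(5N)^be^{-N^2/2}\le\kappa^2$. A gauge invariant jet that does not depend on $\varphi$ has only terms of types $1$, $y$ and $z\bar z$. So, up to a constant,
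\[
[S]=\hat\lambda\cdot y+\hat\Omega z\cdot\bar z,\qquad|\hat\lambda|+\|\hat\Omega\|\le B^C\kappa .
\]
Let $\Psi^t$ be the flow of $F$. For $0\le t\le1$ it is $B^C\kappa$-close to the identity. By Taylor's formula and \eqref{hom}, $(\mathcal L+P)\circ\Psi^1=\mathcal L+[S]+\tilde P$, where
\[
\tilde P=P^R+\{P^R,F\}^R+(1-\Pi)S+\{P^T,F\}+\int_0^1(1-t)\{\{\mathcal L+P,F\},F\}\circ\Psi^t\,dt .
\]
Here $\{\mathcal L+P,F\}=[S]-\Pi S+\{P,F\}$ is bounded by $B^C\kappa$, however large $\mathcal L$ is. The first two terms of $\tilde P$ have no jet, and the other three are bounded by $B^C\kappa^2$. With $\tilde\Phi=\Phi\circ\Psi^1$, we obtain
\begin{equation}\label{tilde}
|\tilde P^T|\le B^C\kappa^2,\qquad|\tilde P-P|+\|\tilde\Phi-\Phi\|\le B^C\kappa .
\end{equation}

\medskip
\noindent{\bf Step 3. Adding the next modes.}
For $\zeta'=(z',\bar z')\in(X_N^\perp)^2$ of norm less than $1/(2B)$, put $\Phi_+=\tilde\Phi+\zeta'$. Since $X_N$ is spanned by real eigenvectors of $H$,
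\[
\mathcal E_\delta\circ\Phi_+=\mathcal E_\delta\circ\tilde\Phi+\delta^{-1}Hz'\cdot\bar z'+W,\qquad W=\mathcal G(\tilde\Phi+\zeta')-\mathcal G(\tilde\Phi).
\]
We have $\|\Phi_+\|\le\|\Phi\|+1\le N$, so $|W|\le B/2$. With derivatives of $\tilde\Phi$ taken at $y=0$, $\zeta=0$, the jet of $W$ is
\[
W^T=d\mathcal G(U_+)\zeta'+d^2\mathcal G(U_+)\big[\partial_y\tilde\Phi\,y+\partial_\zeta\tilde\Phi\,\zeta+\tfrac12\zeta',\ \zeta'\big].
\]
This is a sum over $n$ of products, each containing a factor $\zeta'(n)$ and at least $2p\ge2$ factors $U_+(n)$. By \eqref{Xc}, $\|1_Y\zeta'\|\le\kappa^2$. By (Hi), \eqref{Xb} and \eqref{tilde}, $\|1_{Y^c}U_+\|\le B^C\kappa$. Splitting the sum into $Y$ and $Y^c$ gives $|W^T|\le B^C\kappa^2$.

Set $P_+=\tilde P+W$, $\lambda_+=\lambda+\hat\lambda$ and $\Omega'_+=\Omega'+\hat\Omega$. Then \eqref{room} and \eqref{incr} hold. Restricting $\zeta'$ to $(X_{N_+}\ominus X_N)^2$ gives the new normal form. It satisfies (Hi) because $X_N=X_{2N_+/3}$, and (Hii) by \eqref{room}. By Cauchy's estimate, $\hat\lambda$ and $\hat\Omega$ have Lipschitz constants at most $B^C\kappa$ on $\mathcal O_+$. Since $b/\tau_\ell\le B$ and $B^C\kappa\le B^{-1}-B_+^{-1}$, (Hiii) holds as well. \qed

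\subsection{Proof of Theorem \ref{main}}
Start from Section \ref{init} and iterate Theorem \ref{ind}. The set $\mathcal O_\infty=\bigcap\mathcal O_\nu$ has measure at least $1-2B_0^{-2}$. Fix $\xi\in\mathcal O_\infty$, and let the normal variables range over $Z_\infty$. By \eqref{incr}, $U_\nu\to U$ for $|\operatorname{Im}\varphi|<2$, and $\lambda_\nu\to\lambda$, $\Omega_\nu\to\Omega$. By Cauchy's estimate, on the real torus $y=0$, $\zeta=0$, also $\partial_y^2P_\nu\to\Gamma(\varphi)$ and $d\Phi_\nu\to\mathcal M(\varphi)$, together with their $\varphi$-derivatives. By \eqref{mel} and $|\lambda-\lambda_\nu|\le B_\nu^C\kappa_\nu$, the components of $\lambda$ are rationally independent.

\emph{Existence and stability.} Let $\mathbf X$ and $\mathbf X_\nu$ be the Hamiltonian vector fields of $\mathcal E_\delta$ and $\mathcal E_\delta\circ\Phi_\nu$, so that $\mathbf X\circ\Phi_\nu=d\Phi_\nu\,\mathbf X_\nu$. Every Taylor term of $P^R_\nu$ has a factor of type $y^2$, $y\zeta^2$ or $\zeta^3$. So on the torus, up to errors $B_\nu^C\kappa_\nu$, we have $\mathbf X_\nu=(\lambda_\nu,0,0)$, and $d\mathbf X_\nu$ maps a real tangent vector $(\beta,y,z)$ to $(\partial_y^2P_\nu\,y,\,0,\,i\Omega_\nu z)$. Evaluate the identity and its differential on the torus, and let $\nu\to\infty$. This gives
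\[
\mathbf X(U)=\lambda\cdot\partial_\varphi U,\qquad d\mathbf X(U)\mathcal M=\lambda\cdot\partial_\varphi\mathcal M+\mathcal MJ,\qquad J(\beta,y,z)=(\Gamma y,0,i\Omega z).
\]
From now on we identify a real point $(u,\bar u)$ with $u$. The first identity says that $U(\varphi_0+\delta\lambda t)$ solves \eqref{NLS} for every real $\varphi_0$.

On the torus, $d\Phi_0(\beta,y,z)=\sum_\ell(i\xi_\ell\beta_\ell+y_\ell/(2\xi_\ell))e^{i\varphi_\ell}\psi_\ell+z$. This map from $\R^{2b}\times Z_\infty$ onto $\ell^2$ has norm at most $2$, and its inverse has norm at most $4$. Also $\|\mathcal M-d\Phi_0\|\le\eps^{3/4}$. By the second identity, $\mathcal M$ conjugates the linearized equation to
\[
\dot\beta=\Gamma y,\qquad\dot y=0,\qquad\dot z=i\Omega z,
\]
where $\Omega$ is bounded and self-adjoint. Thus $y$ and $\|z\|$ are conserved, and $\beta$ grows at most linearly. Since $\mathcal M(\beta,0,0)=\beta\cdot\partial_\varphi U$ is tangent to the torus, this proves (2).

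\emph{Decay.} The difference $U_{\nu+1}-U_\nu$ takes values in $X_{N_\nu}$ and is bounded by $B_\nu^C\kappa_\nu$ for $|\operatorname{Im}\varphi|<2$. By \eqref{peak}, \eqref{Xa} and \eqref{Mchoice},
\begin{equation}\label{final}
\sum_{k,n}\Big|\hat U(k,n)-\sum_\ell\xi_\ell\delta_{e_\ell,k}\delta_{\bn_\ell,n}\Big|e^{|k|_1+\dd(n)}\le Cb\eps^{9/10}+3^b\sum_\nu\kappa_\nu^{0.99}\le\eps^{0.78}.
\end{equation}
The same bound holds for every $U_\nu$.

\emph{The amplitudes.} The $\nu$-th increments of $\lambda'$ and of $\hat U(e_\ell,\bn_\ell)$ are holomorphic and bounded by $B_\nu^C\kappa_\nu$ on $\mathcal O_{\nu+1}^{h_{\nu+1}}$. Multiply them by a cutoff supported in the real part of this set, equal to $1$ on $\mathcal O_{\nu+1}$, with gradient $O(1/h_{\nu+1})$. Summing over $\nu$ extends both functions to $[\frac12,3]^b$. In the $C^1$ norm,
\[
\lambda'(\xi)=O(\eps^{0.78}),\qquad a_\ell(\xi):=|\hat U(e_\ell,\bn_\ell)|=\xi_\ell+O(\eps^{0.78}).
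\]
So $\xi\mapsto a$ is a diffeomorphism whose image contains $[1,2]^b$. Put $\mathcal R=a(\mathcal O_\infty)\cap[1,2]^b$ and
\[
\omega_\ell(a)=\delta\lambda_\ell(\xi(a))=E_\ell+\delta\big(a_\ell^{2p}+O_{C^1}(\eps^{0.78})\big).
\]
Then $\omega$ is a diffeomorphism onto its image and satisfies \eqref{freq}. Also $\meas([1,2]^b\setminus\mathcal R)\le B_0^{-1}=\eps^{c_0}$, with $c_0=4/(5M)$. Choose $\varphi_0$ so that the coefficients $\hat u(e_\ell,\bn_\ell)$ are positive. Then \eqref{decay} follows from \eqref{final}. \qed

\subsection{Proof of Theorem \ref{ap}}
For each $\ell$, run the preceding iteration with the single site $\bn_\ell$ and the coupling $\delta\tau_\ell$. The smallness condition on $\eps$ does not depend on $\ell$. This gives normal forms $\Phi^{(\ell)}_\nu$ on sets whose intersection $\mathcal R_\ell$ has measure at least $1-\eps^{c_0}$.

Let $\nu_\ell$ be the least $\nu\ge1$ with $N_\nu\ge\max\{\ell^2,4p\log(1/\eta_\ell)\}$, and let $I_\nu=\{\ell:\nu_\ell\le\nu\}$. Then $\#I_\nu\le\sqrt{N_\nu}$, and $\tau_\ell\ge B_\nu^{-1/2}$ for $\ell\in I_\nu$. By \eqref{sparse},
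\begin{equation}\label{sep}
|\bn_\ell-\bn_j|>3N_{\nu_\ell}\qquad(j\ne\ell).
\end{equation}

We construct inductively a normal form of order $\nu$ for $\mathcal E_\delta$ and the sites in $I_\nu$. Split $I_\nu$ into groups: the set $I_{\nu-1}$, if it is not empty, and the singletons $\{\ell\}$ with $\nu_\ell=\nu$. For the first group, apply Theorem \ref{ind} to the normal form of order $\nu-1$. For a singleton, take the symplectic map
\[
\eta_\ell\,\Phi_\nu^{(\ell)}(\varphi,\ y/\eta_\ell^2,\ \zeta/\eta_\ell).
\]
It is defined on $D(s_\nu,1/B_\nu)$, because $\eta_\ell\ge B_\nu^{-1/4}$ gives $\eta_\ell/(2B_{\nu-1})\ge1/B_\nu$. Since
\[
\mathcal E_\delta(\eta_\ell u,\eta_\ell v)=\eta_\ell^2\tau_\ell\,\mathcal E_{\delta\tau_\ell}(u,v),
\]
the rescaling multiplies $\lambda$ and $\Omega$ by $\tau_\ell$, and $P$ by $\eta_\ell^2\tau_\ell$. So this map is a normal form of order $\nu$ for the size $\eta_\ell$. By \eqref{room}, every group satisfies $|P|\le2B_{\nu-1}$ and $|P^T|\le\kappa_{\nu-1}^{7/4}$.

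Let $\Phi_\nu$ be the sum of the maps of all groups, on the product $\mathcal O_\nu$ of their parameter sets. By \eqref{sep}, the spaces $X_{N_\nu}$ of different groups are spanned by disjoint sets of eigenvectors. So $\Phi_\nu$ is symplectic and the quadratic part of $\mathcal E_\delta$ splits exactly. By \eqref{Xb}, with $3N_\nu/2$ in place of $N$, each summand has norm at most $N_\nu\kappa_\nu^3$ outside the $\frac54N_\nu$-neighborhood of its sites. These neighborhoods are disjoint. Hence $\mathcal G\circ\Phi_\nu$ splits up to an error of at most $\kappa_\nu^2$. There are at most $\sqrt{N_\nu}$ groups, so
\[
|P_\nu|\le2\sqrt{N_\nu}B_{\nu-1}+\kappa_\nu^2\le B_\nu,\qquad|P_\nu^T|\le\sqrt{N_\nu}\,\kappa_{\nu-1}^{7/4}+5\kappa_\nu^2\le\kappa_\nu .
\]
Conditions (Hi) and (Hiii) pass directly to the sum. This completes the construction.

Let $\mathcal R$ be the set of $a\in\prod\mathcal R_\ell$ with $(a_\ell)_{\ell\in I_\nu}\in\mathcal O_\nu$ for all $\nu$. The marginal of the product probability on the coordinates in $I_\nu$ has density at most $2^{\#I_\nu}$. So the complement of $\mathcal R$ has probability at most $\sum_\nu2^{\sqrt{N_\nu}}B_\nu^{-2}\le\eps^{c_0}$.

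Take $\xi=a\in\mathcal R$. The difference $U_{\nu+1}-U_\nu$ consists of the correction from Theorem \ref{ind} and the new one-site tori $\eta_\ell U^{(\ell)}_{\nu+1}$. By \eqref{incr}, \eqref{Xa} and $\eta_\ell\ge B_\nu^{-1}$, the correction is bounded at the site $n$ by
\[
B_\nu^C\kappa_\nu\sum_{\ell\in I_\nu}\eta_\ell e^{-|n-\bn_\ell|}.
\]
The one-site tori satisfy \eqref{final} with $b=1$. Hence for each $n$, $U_\nu(\cdot,n)$ converges uniformly to a continuous function $U(\cdot,n)$ satisfying \eqref{apdecay}. Each $\lambda_{\nu,\ell}$ converges to a limit $\lambda_\ell$, and these limits are rationally independent by \eqref{mel}.

Finally, consider the torus produced by Theorem \ref{ind} from $U_\nu$, before the new sites are added. By \eqref{room} on $Z_\infty$, it solves the invariance equation $\mathbf X(U)=\lambda\cdot\partial_\varphi U$ up to an error $B_\nu^C\kappa_\nu$ in $\ell^2$. These tori converge to the same limit at each site. Passing to the limit in the integral form of the equation at each site shows that $U(\omega t)$, with $\omega=\delta\lambda$, solves \eqref{NLS}. \qed

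\appendix
\section{Some important lemmas}

\begin{lem}\label{anal}
\begin{itemize}
\item[(1)] There are $C_V>0$ and $0<c_V<1$ such that $\{\theta:|V(\theta)-E|\le t\}$ is $C_Vt^{c_V}$-thin for all $E\in\R$ and $t>0$.
\item[(2)] Let $f$ be holomorphic for $|z|<12$, with $|f|\le1$ and $\max_{[-1,1]}|f|\ge e^{-a}$, where $a\geq1$. Then $\meas\{x\in[-1,1]:|f(x)|\le e^{-t}\}\le Ce^{-ct/a}$ for $t>0$, with absolute $C,c>0$.
\end{itemize}
\end{lem}

Part (2) is Cartan's estimate \cite[Lecture 11]{Lev96}. Part (1) is the \L ojasiewicz inequality used in \cite{Bou07,JLS20}. Indeed, by non-degeneracy and compactness there is $k$ such that $\max_{1\le l\le k}|\partial_j^lV|$ is bounded away from zero for each $j$. The one-dimensional sublevel estimate (see \cite{KM98}) then applies on each line.

A set is \emph{semi-algebraic of degree at most $D$} if it is a Boolean combination of sign conditions on $s$ real polynomials of degree at most $k$, with $sk\le D$. Below $D\ge2$, and the constants depend only on the number of variables.

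\begin{lem}\label{sa}
\begin{itemize}
\item[(1)] A set defined from a semi-algebraic set of degree at most $D$ by a fixed first-order formula with real parameters is semi-algebraic of degree at most $D^C$. If it lies in $\R$, it has at most $D^C$ components.
\item[(2)] If $Z\subset[0,1]^q$ has degree at most $D$ and contains no cube $z+[0,h]^q$, then $\meas Z\le D^Ch$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is quantitative quantifier elimination \cite{BPR96}. For (2), put $Z_0=Z$ and $Z_j=\{z:z+[0,h]e_j\subset Z_{j-1}\}$. Then $Z_q=\emptyset$. By (1) and Fubini's theorem, $\meas(Z_{j-1}\setminus Z_j)\le D^Ch$.
\end{proof}

\begin{lem}[{\cite[Lemma 9.9]{Bou05}; see also \cite{BN19}}]\label{proj}
Let $S\subset[0,1]^q\times[0,1]^q$ be semi-algebraic, of degree at most $D$ and measure less than $\eta$. Assume that $\log\frac1\eta\ge C\log D$ and $\epsilon>\eta^{1/(2q)}$. Then $S=S_1\cup S_2$, where the projection of $S_1$ to the first factor has measure at most $D^C\epsilon$, and
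\[
\meas_q(S_2\cap\mathbb H)\le D^C\epsilon^{-1}\eta^{1/(2q)}
\]
for every $q$-plane $\mathbb H$ onto which the coordinate vectors of the first factor have projections of length less than $\epsilon/100$.
\end{lem}

The last lemma is a form of Bourgain's elimination of frequencies \cite[Section 3]{Bou07}.

\begin{lem}\label{steep}
There is $C_d$ with the following property. Let $S\subset[0,1]^d\times[0,1]^d$ be semi-algebraic of degree at most $D$, and let $D^{C_d}\le N\le\eta^{-1/C_d}$. Consider the $\alpha$ for which the fiber $S(\alpha)$ is $\eta$-thin and contains $\{n\alpha\}$ for some $D^{C_d}\le|n|\le N$. They lie in a set of measure at most $1/D$.
\end{lem}

\begin{proof}
Delete from $S$ all fibers that contain a segment of length $2\eta$ parallel to an axis. No $\eta$-thin fiber is deleted. By Lemma \ref{sa}(1), there is $D_1=D^C$ such that the remaining set $S^*$ has degree at most $D_1$ and all its fibers are $\frac12D_1\eta$-thin.

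Let $R_0=D_1$ and $R_{i+1}=R_i^{C'}$ for $0\le i<d$. Take $C_d$ so large that $R_d\le D^{C_d}$. If $|n|\ge R_d$, then one of the $d$ intervals $[R_i,R_{i+1})$ contains no $|n_j|$, and the set $J=\{j:|n_j|\ge R_{i+1}\}$ is not empty.

Fix $i$, $J$, and the values $n_j,\alpha_j$ for $j\notin J$. Setting $y_j=\{n_j\alpha_j\}$ for these $j$ gives a section of $S^*$ in the variables $(\alpha_j,y_j)_{j\in J}$, of measure less than $D_1\eta$. Decompose it as $S_1\cup S_2$ by Lemma \ref{proj}, with $\epsilon=100/R_{i+1}$. The projection of $S_1$ has measure at most $100D_1^C/R_{i+1}$, and it does not depend on $(n_j)_{j\in J}$. For each $(n_j)_{j\in J}$, the graph $y_j=\{n_j\alpha_j\}$ lies in at most $(N+1)^d$ planes of the kind allowed in Lemma \ref{proj}. So the $(\alpha_j)_{j\in J}$ at which it meets $S_2$ have measure at most $N^C\eta^{1/(2d)}$.

Now integrate over the remaining $\alpha_j$ and sum over all choices. The total measure is at most
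\[
\sum_{i<d}2^d(2R_i+1)^d\,\frac{100D_1^C}{R_{i+1}}+N^C\eta^{1/(2d)} .
\]
This is at most $1/D$ if first $C'$ and then $C_d$ are taken large.
\end{proof}

\end{document}
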